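# Monomial ideal rings modulo torsion: a short cellular proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** So and Stanley proved that every graded monomial ideal ring is the integral cohomology ring of a space modulo torsion, and that the quotient by torsion has a multiplicative section. We give a short proof of both assertions. We label the cells of a product of spheres and Eilenberg–Mac Lane spaces by monomials, and delete the cells whose labels lie in the ideal.

## 1. Introduction

Homology and cohomology have integer coefficients unless stated otherwise. We write $T(X)$ for the ideal of torsion elements in $H^*(X)$. Let

$$P=\mathbb Z[x_1,\dots,x_m]\otimes\Lambda[y_1,\dots,y_n],$$

where the $x_i$ have arbitrary positive even degrees and the $y_j$ have arbitrary positive odd degrees. A *graded monomial ideal ring* is a quotient $A=P/I$, where $I$ is generated by monomials with coefficient $1$.

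**Theorem** (So–Stanley [7]). *For every graded monomial ideal ring $A$ there are a space $X$ and a homomorphism of graded rings $s\colon A\to H^*(X)$ such that the composite*

$$A\xrightarrow{\ s\ }H^*(X)\longrightarrow H^*(X)/T(X)$$

*is an isomorphism. Thus $H^*(X)/T(X)\cong A$, and the quotient map has a right inverse that is a ring homomorphism.*

### Previous work

When all generators have degree $2$, Trevisan [9] realized $A$ without dividing by torsion, using colimits over multicomplexes. Bahri, Bendersky, Cohen and Gitler [1] reproved this using polarization and the Eilenberg–Moore spectral sequence. In other degrees, realization without torsion can fail; see Takeda [8] for the square-free case.

The only earlier proof of the full theorem that I know is the one in [7]. It has four stages.

1. The square-free case is deduced from the stable splitting of polyhedral products.
2. A general ideal is polarized, and a regular sequence is used to prove that the polarized ring is free over a polynomial ring.
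3. The space is defined as a homotopy fibre. Its additive cohomology is found by analysing the integral Eilenberg–Moore spectral sequence modulo torsion.
4. The resulting extension problem is solved by constructing a second homotopy fibre, computing its cohomology, and mapping it to the first.

### What is new

We give a different construction and a proof that needs none of these stages. Our $X$ is a subcomplex of a product $B$ of spheres and Eilenberg–Mac Lane spaces. We grade the cellular cochains of $B$ by exponent vectors so that restriction to $X$ is the projection onto a set of summands. This one projection gives the additive structure, the ring structure and the section.

The construction also makes $X$ a finite complex whenever $A$ has finite rank, and it is natural with respect to inclusions of ideals (Section 4).

Three older ideas lie behind it. Building a space over a multicomplex is Trevisan's idea [9]. Multigraded cellular cochains are a standard tool of Buchstaber and Panov [2]. Truncating a space by homological degree, rather than by dimension, is the homology decomposition of Eckmann and Hilton [3].

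## 2. Classical facts used

Besides elementary algebraic topology, we use the following three facts.

**(S) Serre's theorem** [6, Ch. VI]. For even $d\ge2$, the homology groups of $K(\mathbb Z,d)$ are finitely generated, and $H^*(K(\mathbb Z,d);\mathbb Q)$ is the polynomial ring on the fundamental class.

**(M) Minimal cell structures** [5, Proposition 4C.1]. Let $Y$ be a simply connected CW complex, with each $H_q(Y)$ written as a direct sum of cyclic groups. Then $Y$ is homotopy equivalent to a CW complex with exactly the following cells:

- for each cyclic summand of $H_q(Y)$, a $q$-cell with zero cellular boundary;
- for each such summand that is finite, a $(q+1)$-cell whose cellular boundary is a multiple of the corresponding $q$-cell.

We say that these cells, of both kinds, *belong to $H_q$*.

**(P) Products** [5, §3.B and Theorem A.6]. A finite product of countable CW complexes is a CW complex whose cells are the products of cells. Its cellular chain complex is the tensor product of those of the factors. Cross products are represented, up to sign, by tensor products of cellular cycles or cocycles.

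The proof in [7] also relies on (S), in the stronger form $H^*(K(\mathbb Z,d))/T\cong\mathbb Z[x]$. We derive that form in Step 1.

## 3. Proof of the theorem

Rename the generators of $P$ as $t_1,\dots,t_N$, with degrees $d_1,\dots,d_N$. Let $\mathbb N=\{0,1,2,\dots\}$, and for $a\in\mathbb N^N$ put $t^a=t_1^{a_1}\cdots t_N^{a_N}$. The nonzero $t^a$ form a basis of $P$, and $I$ is spanned by the monomials it contains. Put

$$\Delta=\{a\in\mathbb N^N: t^a\notin I\}.$$

The monomials $t^a$ with $a\in\Delta$ form a basis of $A$. Since $I$ is an ideal, $\Delta$ is closed under decreasing coordinates.

### Step 1. The ambient product

For odd $d_i$, let $B_i=S^{d_i}$ with its two cells, which belong to $H_0$ and $H_{d_i}$. For even $d_i$, let $B_i$ be a $K(\mathbb Z,d_i)$ with a cell structure as in (M). By (S), it has finitely many cells in each dimension.

Let $u_i\in H^{d_i}(B_i)$ be the fundamental class, and put $B=B_1\times\dots\times B_N$. Sending $t_i$ to the pullback of $u_i$ defines a homomorphism of graded rings

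$$\varphi\colon P\to H^*(B),\qquad \varphi(t^a)=u_1^{a_1}\times\dots\times u_N^{a_N}.$$

We claim that $\varphi$ is injective and that

$$H^*(B)=\varphi(P)\oplus T(B).\tag{1}$$

Whenever $t_i^k\neq0$, there is a class $z_{i,k}\in H_{kd_i}(B_i)$ with $\langle u_i^k,z_{i,k}\rangle=1$. For a sphere this is clear. For $d_i=2c$, let $v\in H^2(\mathbb{CP}^{kc})$ be the standard class, choose $f\colon\mathbb{CP}^{kc}\to B_i$ with $f^*u_i=v^c$, and take $z_{i,k}=f_*[\mathbb{CP}^{kc}]$.

For $t^a\ne0$, put $z_a=\pm z_{1,a_1}\times\dots\times z_{N,a_N}$, with the sign chosen so that $\langle\varphi(t^a),z_a\rangle=1$. For $b\neq a$ we have $\langle\varphi(t^b),z_a\rangle=0$, because the degrees differ in some factor. Hence

$$\rho(h)=\sum_a\langle h,z_a\rangle\, t^a$$

is an additive left inverse of $\varphi$. By (S) and the Künneth theorem, $\varphi\otimes\mathbb Q$ is an isomorphism, so $\ker\rho\cong\operatorname{coker}\varphi$ is a torsion group. Since $P$ is torsion-free, $\ker\rho=T(B)$. This proves the claim.

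### Step 2. Weights

Give a cell $e$ of $B_i$ that belongs to $H_q$ the *weight*

$$w(e)=\lceil q/d_i\rceil .$$

Weights have three properties. They are obvious for spheres, so we check them for even $d_i$.

**(a)** *The cellular boundary preserves weight.* By (M), the cellular boundary of a cell belonging to $H_q$ is a multiple of a cell belonging to $H_q$.

**(b)** *If $\dim e'<\dim e$, then $w(e')\le w(e)$.* If $e'$ belongs to $H_{q'}$ and $e$ to $H_q$, then $q'\le\dim e'\le\dim e-1\le q$.

**(c)** *Every cell of dimension $kd_i$ has weight $k$.* Such a cell belongs to $H_{kd_i}$ or $H_{kd_i-1}$, and $d_i\geq2$.

Give the cell $e_1\times\dots\times e_N$ of $B$ the weight $(w(e_1),\dots,w(e_N))\in\mathbb N^N$. Let $C(a)$ be the group of cellular cochains supported on the cells of weight $a$. By (a) and (P), each $C(a)$ is a cochain complex. Since $B$ has finitely many cells in each dimension, its cellular cochain complex is $\bigoplus_a C(a)$. Therefore

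$$H^*(B)=\bigoplus_{a\in\mathbb N^N}H(a),\qquad\text{where } H(a)=H^*(C(a)).$$

By (c), any cellular cocycle representing $u_i^{a_i}$ is supported on cells of weight $a_i$. So $\varphi(t^a)\in H(a)$, by (P). Projecting (1) onto $H(a)$ now gives

$$H(a)=\mathbb Z\,\varphi(t^a)\oplus T(a),\tag{2}$$

where $T(a)$ is the torsion subgroup of $H(a)$.

### Step 3. Deleting cells

Define

$$X=\text{the union of the cells of }B\text{ whose weights lie in }\Delta .$$

The closure of a cell $e_1\times\dots\times e_N$ meets only cells $e_1'\times\dots\times e_N'$ such that, for each $i$, either $e_i'=e_i$ or $\dim e_i'<\dim e_i$. By (b), $w(e_i')\le w(e_i)$ for all $i$. Since $\Delta$ is closed under decreasing coordinates, $X$ is a subcomplex of $B$.

The cellular cochain complex of $X$ is $\bigoplus_{a\in\Delta}C(a)$, and restriction from $B$ is the projection onto these summands. By (2), the restriction $r\colon H^*(B)\to H^*(X)$ is therefore the projection

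$$\bigoplus_{a\in\mathbb N^N}\bigl(\mathbb Z\,\varphi(t^a)\oplus T(a)\bigr)\longrightarrow\bigoplus_{a\in\Delta}\bigl(\mathbb Z\,\varphi(t^a)\oplus T(a)\bigr).\tag{3}$$

The map $r\varphi\colon P\to H^*(X)$ is a homomorphism of graded rings. By (3), it kills every monomial in $I$, so it induces a homomorphism of graded rings $s\colon A\to H^*(X)$. Again by (3), the composite $A\to H^*(X)/T(X)$ carries the basis $\{t^a:a\in\Delta\}$ to a basis. It is therefore an isomorphism. $\blacksquare$

## 4. Consequences and examples

Nothing in this section is needed for the proof above. Fix $P$ and $B$, and write $X_I$ and $s_I$ for the space and section constructed from $I$.

**Corollary.**

1. *If $P/I$ has finite rank over $\mathbb Z$, then $X_I$ is a finite complex.*
2. *If $I\subseteq J$ are monomial ideals, then $X_J\subseteq X_I$. The restriction $H^*(X_I)\to H^*(X_J)$ is surjective and sends $s_I(p+I)$ to $s_J(p+J)$ for every $p\in P$.*
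3. *If every even-degree generator has degree $2$ or $4$, then $P/I$ is the integral cohomology ring of a space.*

*Proof.* For part 1, $\Delta$ is finite, and there are only finitely many cells of each weight. Part 2 follows from the projection (3), since both sections are obtained by restricting $\varphi$.

For part 3, use $\mathbb{CP}^\infty$ and $\mathbb{HP}^\infty$, with their usual cells, as the even factors of $B$. Give the cell of dimension $kd_i$ weight $k$. Then $\varphi$ is an isomorphism and (a)–(c) hold, so Steps 2 and 3 apply with every $T(a)=0$. $\blacksquare$

Part 3 includes the realization results of [9] and [1] for generators of degree $2$, as well as their extension in [7] that allows odd generators.

**Example 1.** The worked example in [7] is $A=(\mathbb Z[x]\otimes\Lambda[y])/(x^2y)$, with $|x|=4$ and $|y|=1$. Part 3 realizes it, with no torsion, by

$$(\mathbb{HP}^\infty\times\{*\})\cup(\mathbb{HP}^1\times S^1).$$

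**Example 2.** This example shows why weights are defined by homological degree and not by dimension. The nonzero reduced homology groups of $K(\mathbb Z,4)$ through degree $8$ are $H_4=\mathbb Z$, $H_6=\mathbb Z/2$ and $H_8=\mathbb Z\oplus\mathbb Z/3$ [4]. For $A=\mathbb Z[x]/(x^3)$ with $|x|=4$, our space has seven cells, of dimensions $0,4,6,7,8,8,9$. Its $8$-skeleton has $H^8$ of rank two, and so does not realize $A$ modulo torsion. The weights keep the $9$-cell together with the $8$-cell in its cellular boundary, so that this pair contributes only torsion.
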